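\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\convP}{\stackrel{P}{\to}}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathcal S}}
\newcommand{\sn}[1]{|#1|_\Sigma}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{The maximum of the periodogram in a Hilbert space:\\ exact conditions for the Gumbel limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

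\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M_n$ be the largest norm of the periodogram operator of $n$ iid centered Hilbert space valued observations over the Fourier frequencies. Cerovecki, Characiejus and H\"ormann proved a Gumbel limit for $M_n$, assuming at least four moments and several conditions on the eigenvalues of the covariance operator. We remove the eigenvalue conditions and determine exactly when the limit holds. For square integrable data, it is necessary and sufficient that $E[\|\Pi X_1\|^2I_{\{\|\Pi X_1\|>y\}}]=o(1/\log y)$, where $\Pi$ projects onto the leading eigenspace. With a centering computed from the sample, the Gumbel limit holds without this condition. Both results extend to data with $E\|X_1\|^2=\infty$ whose covariance operator is Hilbert-Schmidt, and the second one fails in every larger Schatten class.

\medskip
\noindent\textbf{Keywords:} periodogram, functional data, Gumbel distribution, hidden periodicities, Lindeberg method.

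\medskip
\noindent\textbf{MSC2020:} 60G70, 62G32, 62M15, 62R10.
\end{abstract}

\section{Introduction}
A hidden cycle in a time series produces a peak in the periodogram. Since Fisher \cite{F}, the significance of such a peak has been judged against the largest ordinate that noise alone would produce. For functional time series, tests for a known period were developed by H\"ormann, Kokoszka and Nisol \cite{HKN}, and a test for an unknown period by Cerovecki, Characiejus and H\"ormann \cite{CCH}. In this paper we find the exact range of validity of the limit theorem behind the latter test, and we show what replaces it outside this range.

We use the notation of \cite{CCH}. Let $H_0$ be a real separable Hilbert space and $H$ its complexification. We write $\hs{\cdot}$ for the Hilbert-Schmidt norm, $x\otimes y$ for the operator $\ip{\cdot}{y}x$, and $\T$ for the unit circle in $\mathbb C$. The discrete Fourier transform of $X_1,\dots,X_n\in H_0$ is $\mathcal X_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{-\ii t\omega}$, and the statistic of interest is
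\[
M_n=\max_{1\le j\le q}\hs{\mathcal X_n(\omega_j)\otimes\mathcal X_n(\omega_j)}=\max_{1\le j\le q}\|\mathcal X_n(\omega_j)\|^2,
\]
where $\omega_j=2\pi j/n$ and $q=\lfloor(n-1)/2\rfloor$. The standard Gumbel law, with distribution function $\exp(-e^{-x})$, is denoted by $\mathcal G$.

For real iid standard normal data the ordinates are independent exponential variables, so $M_n-\log q\convd\mathcal G$. Walker \cite{W} conjectured that normality can be replaced by a moment condition. Davis and Mikosch \cite{DM} proved this under a moment of order greater than two, and Lin and Liu \cite[Theorem~2.1]{LL} showed that $E[X_1^2I_{\{|X_1|>y\}}]=o(1/\log y)$ suffices.

In infinite dimensions, the closest result known to us is Theorem~4 of \cite{CCH}. It requires a moment of order $r\ge4$, distinct eigenvalues $\lambda_k$ of the covariance operator, eventual monotonicity of $k\lambda_k$, and further conditions that tie $r$ to the decay of $\lambda_k$. When $\lambda_k$ is of order $k^{-2}$, as for Brownian motion, the verification in Example~2 of \cite{CCH} needs $r>62$. Gaussian approximations for maxima of Hilbert space norms have since been obtained for other testing problems \cite{DKV,BD}. The one in \cite{BD} allows serial dependence, but assumes exponential tails and polynomially decaying eigenvalues.

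We prove three results for iid centered data. First, if $0<E\|X_1\|^2<\infty$, the Gumbel limit with the Gaussian centering holds \emph{if and only if} the projection of $X_1$ onto the leading eigenspace satisfies the condition of Lin and Liu (Theorem~\ref{th:iff}). The spectrum is arbitrary, and nothing more is asked of the other principal components. Second, once the diagonal terms are removed from the periodogram, the same equivalence holds under the weaker assumption $E\ip{X_1}{X_2}^2<\infty$ (Theorem~\ref{th:hs}). Third, under this assumption $M_n$ \emph{always} has a Gumbel limit if it is centered by a suitable function of the sample (Theorem~\ref{th:random}). The assumption is sharp in the scale of Schatten classes (Proposition~\ref{p:sharp}).

Under such weak conditions the largest observations cannot be discarded, and the Fourier transform need not be approximately Gaussian in norm. We therefore condition on the largest observations and replace only a finite dimensional part of the others by Gaussian variables. For the replacement we use Lindeberg's method with a smooth maximum, as in \cite{Ch,CCK}. It is arranged so that the infinite dimensional remainder stays in place and enters the error only through second moments. The remainder is then controlled by self-normalized exponential inequalities.

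Section~\ref{s:main} contains the main results. Sections~\ref{s:lin} and~\ref{s:test} give consequences for linear processes and for testing, and Section~\ref{s:concl} concludes. The proofs are in Section~\ref{s:proofs}, and the inequalities which they use are in the Appendix.

\section{Main results}\label{s:main}
Let $\{X_t\}_{t\ge1}$ be iid random elements of $H_0$.

\begin{assumption}\label{ass}
$0<E\ip{X_1}{X_2}^2<\infty$, and $E\ip{X_1}{u}=0$ for every $u\in H_0$.
\end{assumption}

The operators $E[X_1\otimes X_1I_{\{\|X_1\|\le R\}}]$ increase with $R$, and their squared Hilbert-Schmidt norms increase to $E\ip{X_1}{X_2}^2$. Thus the first part of the assumption says that the covariance operator $\Sigma$, given by $\ip{\Sigma u}{v}=E\ip{X_1}{u}\ip{X_1}{v}$, exists and is a non-zero Hilbert-Schmidt operator. In particular, the assumption holds if $EX_1=0$ and $0<E\|X_1\|^2<\infty$. Write the eigenvalues of $\Sigma$ as
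\[
\lambda_1=\dots=\lambda_m>\lambda_{m+1}\ge\lambda_{m+2}\ge\dots\ge0,
\]
appending zeros if $H_0$ has finite dimension. Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda_1$, and put $c_q=\log q+(m-1)\log\log q-\log(m-1)!$. The relevant tail condition is
\begin{equation}\label{tail}
E\bigl[\|\Pi X_1\|^2I_{\{\|\Pi X_1\|>y\}}\bigr]=o(1/\log y)\quad\text{as }y\to\infty.
\end{equation}

\subsection{The square integrable case}
\begin{Theorem}\label{th:iff}
Suppose that $EX_1=0$ and $0<E\|X_1\|^2<\infty$, and let
\[
b_q=\lambda_1\Bigl(c_q-\sum_{k>m}\log(1-\lambda_k/\lambda_1)\Bigr).
\]
Then $\lambda_1^{-1}(M_n-b_q)\convd\mathcal G$ if and only if \eqref{tail} holds.
\end{Theorem}

\begin{rmrk}
Condition \eqref{tail} follows from $E\|\Pi X_1\|^2\log^+\|\Pi X_1\|<\infty$. Hence Theorem~\ref{th:iff} contains Theorems~1, 2 and~4 of \cite{CCH}. Their Theorem~3, on the projection onto $d_n$ principal components, follows for every sequence $d_n\to\infty$. Indeed, that maximum eventually lies between $M_n$ and the maximum for any fixed number of components.
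\end{rmrk}

\begin{ex}
Let $E\|X_1\|^2<\infty$ and $P(\|\Pi X_1\|>y)\sim y^{-2}(\log y)^{-\alpha}$ with $\alpha>1$. The left side of \eqref{tail} has order $(\log y)^{1-\alpha}$, so the limit in Theorem~\ref{th:iff} holds exactly when $\alpha>2$.
\end{ex}

\subsection{The Hilbert-Schmidt case}
Every ordinate $\|\mathcal X_n(\omega_j)\|^2$ contains the term $\hat\sigma_n^2=n^{-1}\sum_{t=1}^n\|X_t\|^2$. After it is subtracted, square integrability of the kernel $\ip{X_1}{X_2}$ is enough, as for degenerate U-statistics.

\begin{Theorem}\label{th:hs}
Suppose that Assumption~\ref{ass} holds, and let
\[
b_q^\circ=\lambda_1\Bigl(c_q-m-\sum_{k>m}\bigl[\log(1-\lambda_k/\lambda_1)+\lambda_k/\lambda_1\bigr]\Bigr).
\]
Then $\lambda_1^{-1}(M_n-\hat\sigma_n^2-b_q^\circ)\convd\mathcal G$ if and only if \eqref{tail} holds.
\end{Theorem}

The series in $b_q$ converges exactly when $\sum\lambda_k<\infty$, and the series in $b_q^\circ$ exactly when $\sum\lambda_k^2<\infty$. So each theorem assumes only the integrability needed to define its centering.

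\begin{ex}
Let $\{v_k\}$ be orthonormal, and let $X_1=\pm\sqrt{k+1}\,v_k$ with probability $1/(2k(k+1))$ for each sign and each $k\ge1$. Then $\lambda_k=1/k$ and $E\|X_1\|^2=\infty$. Theorem~\ref{th:hs} gives $M_n-\hat\sigma_n^2-\log q+\gamma\convd\mathcal G$, where $\gamma$ is Euler's constant.
\end{ex}

\subsection{A centering that requires no tail condition}
When \eqref{tail} fails, only the centering needs to change. Let $\zeta_1,\dots,\zeta_n$ be iid uniform on $\T$ and independent of the data. Define
\begin{equation}\label{bhat}
\widehat F_n(y)=P\Bigl(\Bigl\|n^{-1/2}\sum_{t=1}^nX_t\zeta_t\Bigr\|^2\le y\Bigm|X_1,\dots,X_n\Bigr),\qquad
\hat b_n=\inf\{y:\widehat F_n(y)\ge1-1/q\}.
\end{equation}

\begin{Theorem}\label{th:random}
Under Assumption~\ref{ass}, $\lambda_1^{-1}(M_n-\hat b_n)\convd\mathcal G$.
\end{Theorem}

Here $\sum\lambda_k^2<\infty$ cannot be replaced by the summability of any higher power.

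\begin{Proposition}\label{p:sharp}
If $H_0$ has infinite dimension, there is a symmetric $X_1$ whose covariance operator satisfies $\sum_k\lambda_k^r<\infty$ for every $r>2$, and for which $|M_n-\hat b_n|\convP\infty$ along a subsequence.
\end{Proposition}

\section{Extension to linear processes}\label{s:lin}
In this section $X_t=\sum_{k\in\mathbb Z}a_k(\varepsilon_{t-k})$, where the $a_k$ are bounded operators on $H_0$ and the $\varepsilon_t$ are iid and centered, with $0<E\|\varepsilon_0\|^2<\infty$. Put $A(\omega)=\sum_ka_ke^{-\ii k\omega}$.

\begin{Theorem}\label{th:lin}
Suppose that $\sum_{|k|>n}\|a_k\|=o(1/\log n)$, and that $A(\omega)$ is invertible with $\sup_\omega\|A^{-1}(\omega)\|<\infty$. Let $\lambda_1$, $\Pi$ and $b_q$ refer to $\varepsilon_0$. Then
\[
\lambda_1^{-1}\Bigl(\max_{1\le j\le q}\|A^{-1}(\omega_j)\mathcal X_n(\omega_j)\|^2-b_q\Bigr)\convd\mathcal G
\]
if and only if $\varepsilon_0$ satisfies \eqref{tail}.
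\end{Theorem}

The condition on the coefficients is the one used in \cite{LL} for real data. It follows from the condition $\sum_{k\ne0}\log|k|\,\|a_k\|<\infty$ of Theorem~5 in \cite{CCH}.

\section{Detecting periodic signals}\label{s:test}
Theorem~\ref{th:random} gives critical values for the hypothesis that observations $Y_t$ consist of a constant mean and iid noise. Let $\tilde b_n$ be the quantile \eqref{bhat} computed from $Y_t-\bar Y_n$, where $\bar Y_n$ is the sample mean. Let $\hat\lambda_1$ be the largest eigenvalue of the sample covariance operator, and $\mathcal Y_n$ the Fourier transform of $Y_1,\dots,Y_n$.

\begin{Theorem}\label{th:test}
If the $Y_t$ are iid and not almost surely constant, and $E\|Y_1\|^2<\infty$, then
\[
\hat\lambda_1^{-1}\Bigl(\max_{1\le j\le q}\|\mathcal Y_n(\omega_j)\|^2-\tilde b_n\Bigr)\convd\mathcal G.
\]
\end{Theorem}

Rejecting when this statistic exceeds $-\log(-\log(1-\alpha))$ therefore gives asymptotic level $\alpha$. The statistic involves neither a truncation parameter nor the multiplicity $m$.

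\section{Conclusion}\label{s:concl}
For iid data with a Hilbert-Schmidt covariance operator, the maximum of the periodogram has Gumbel fluctuations of scale $\lambda_1$. Whether their location agrees with the Gaussian formula is decided by the tail of one finite dimensional projection. We have not studied rates of convergence, finite sample performance or nonlinear serial dependence.

\section{Proofs and auxiliary lemmas}\label{s:proofs}
In Sections~\ref{ss:main}--\ref{ss:cent} Assumption~\ref{ass} holds, and we rescale so that $\lambda_1=1$. Throughout, $n$ is large and $L=\log n$. The positive constants $c$ and $C$ may depend on the law of $X_1$ and may change from line to line. Means and covariance operators are understood in the weak sense.

\subsection{Proofs of main results}\label{ss:main}
Put $\sn{x}=\ip{\Sigma x}{x}^{1/2}$. Then $\|\Pi x\|\le\sn{x}\le\|x\|$ and $E\sn{X_1}^2=\hs{\Sigma}^2$. Let
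\[
\tau=\sqrt n\,L^{-15},\qquad p=P(\sn{X_1}>\tau)=o(L^{30}/n).
\]
A time $t\le n$ is called \emph{large} if $\sn{X_t}>\tau$, and \emph{small} otherwise. Let $\mu$ and $\Sigma_n$ be the mean and the covariance operator of $X_1$ given $\sn{X_1}\le\tau$, and let $\Delta=E[X_1\otimes X_1I_{\{\sn{X_1}>\tau\}}]$. We have $\Sigma=(1-p)(\Sigma_n+\mu\otimes\mu)+\Delta$, and
\begin{equation}\label{cov}
\|\mu\|\le2\sqrt p,\qquad(1-p)\Sigma_n\le\Sigma,\qquad\hs{\Sigma_n-\Sigma+\Delta}\le Cp,\qquad\hs{\Delta}\to0.
\end{equation}
The first bound follows from $EX_1=0$ and the Cauchy-Schwarz inequality. The last statement holds because $\hs{\Delta}^2$ is the integral of $\ip{X_1}{X_2}^2$ over an event of probability $p^2$.

Let $\gamma_1\ge\gamma_2\ge\dots$ be the eigenvalues of $\Sigma_n$, with orthonormal eigenvectors $e_k$. By \eqref{cov}, $\gamma_k\to\lambda_k$ and $\gamma_k\le\lambda_k/(1-p)$. Let $d$ be the number of $\gamma_k$ exceeding $L^{-2}$, and let $\Pi_n$ project onto the span of $e_1,\dots,e_d$. With $\Gamma=\Sigma_n\Pi_n$ and $\Gamma'=\Sigma_n-\Gamma$, we get
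\begin{equation}\label{split}
\|\Pi_nx\|^2\le2L^2\sn{x}^2,\qquad\tr\Gamma\le CL^2,\qquad\|\Gamma'\|\le L^{-2},\qquad\hs{\Gamma'}\to0.
\end{equation}

List the large times in uniformly random order as $T_1,\dots,T_N$. Put $\xi_i=X_{T_i}/\sqrt n$ and $\mathcal A=\sigma(N,\xi_1,\dots,\xi_N)$. For $z\in\T^N$ define
\[
D(z)=\sum_{i}\xi_iz_i,\qquad K(z)=\sum_{i\ne l}\ip{\xi_i}{\xi_l}\re(z_i\bar z_l).
\]
Let $G=\sum_{k\le d}\sqrt{\gamma_k}\,g_ke_k$, where the $g_k$ are iid standard complex normal variables ($E|g_k|^2=1$), independent of everything else. Set
\begin{gather*}
S(z)=\|G\|^2-\tr\Gamma+2\re\ip{G}{D(z)}+K(z),\\
\Lambda(z,y)=P(S(z)>y\mid\mathcal A),\qquad\bar\Lambda(y)=\int_{\T^N}\Lambda(z,y)\,dz,
\end{gather*}
where $dz$ is the uniform probability measure. Let $\beta_n$ be the smallest solution of $q\bar\Lambda(\beta_n)=1$. It is a symmetric function of the $\xi_i$, and hence a function of the sample.

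We treat two arrays of phases $\{\zeta_{tj}:t\le n,\ j\le J\}$ at once:
\begin{itemize}
\item the \emph{Fourier design}, with $J=q$ and $\zeta_{tj}=e^{-\ii t\omega_j}$;
\item the \emph{random design}, with $J=q$ or $J=2q$, and $\zeta_{tj}$ iid uniform on $\T$, independent of the data.
\end{itemize}
In both cases let $Q_j=\|n^{-1/2}\sum_tX_t\zeta_{tj}\|^2-\hat\sigma_n^2$. The theorems follow from two propositions, which are proved in Sections~\ref{ss:cond} and~\ref{ss:cent}.

\begin{Proposition}\label{p:cond}
In both designs,
\[
\sup_{x\in\mathbb R}\Bigl|P\Bigl(\max_{j\le J}Q_j\le\beta_n+x\Bigm|\mathcal A\Bigr)-\exp\bigl(-(J/q)e^{-x}\bigr)\Bigr|\convP0.
\]
\end{Proposition}

\begin{Proposition}\label{p:cent}
If \eqref{tail} holds, then $\beta_n-b_q^\circ\convP0$. Otherwise there is $c>0$ such that $P(\beta_n\le b_q^\circ-c)\to1$ along a subsequence.
\end{Proposition}

\begin{proof}[Proof of Theorems~\ref{th:iff} and~\ref{th:hs}]
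Proposition~\ref{p:cond} for the Fourier design gives
\[
P(M_n-\hat\sigma_n^2-b_q^\circ\le x)=E\exp\bigl(-e^{-x+\beta_n-b_q^\circ}\bigr)+o(1).
\]
Under \eqref{tail} this tends to $\exp(-e^{-x})$. If \eqref{tail} fails, its upper limit at $x=0$ is at least $\exp(-e^{-c})>e^{-1}$. This proves Theorem~\ref{th:hs}. If $E\|X_1\|^2<\infty$, then $\hat\sigma_n^2\convP\tr\Sigma=b_q-b_q^\circ$, which gives Theorem~\ref{th:iff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Fix $x$ and put $Z_n=\widehat F_n(\hat\sigma_n^2+\beta_n+x)^q$. In the random design the $Q_j$ are iid given the sample. Proposition~\ref{p:cond} with $J=q$ and $J=2q$ therefore yields
\[
EZ_n\to\exp(-e^{-x}),\qquad EZ_n^2\to\exp(-2e^{-x}).
\]
Thus $Z_n\convP\exp(-e^{-x})$. Comparing with $(1-1/q)^q\to e^{-1}$, for $x>0$ and for $x<0$, we obtain $\hat b_n-\hat\sigma_n^2-\beta_n\convP0$. Now apply Proposition~\ref{p:cond} to the Fourier design.
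\end{proof}

\subsection{The conditional Gumbel limit}\label{ss:cond}
We have $EN=o(L^{30})$, $E\sum_i\sn{\xi_i}^2\to0$ and $E\sum_{i\ne l}\ip{\xi_i}{\xi_l}^2\le\hs{\Delta}^2\to0$. Hence there are positive numbers $\epsilon_n\to0$ such that the events
\[
A_n=\Bigl\{N\le L^{30},\ \ \sum_i\sn{\xi_i}^2+\Bigl(\sum_{i\ne l}\ip{\xi_i}{\xi_l}^2\Bigr)^{1/2}\le\epsilon_n^2/48\Bigr\}\in\mathcal A
\]
have probability tending to one. Put $\ell(z)=\ip{\Gamma D(z)}{D(z)}+|K(z)|$, and call $z$ \emph{regular} if $\ell(z)\le\epsilon_nL$. Fix a configuration in $A_n$, and let $z\in\T^N$ have independent centered coordinates. Since $\Gamma\le2\Sigma$, the bounds \eqref{phases} of the Appendix and the Cauchy-Schwarz inequality give
\begin{equation}\label{reg}
E\exp(\ell(z)/\epsilon_n^2)\le3,\qquad P(z\text{ is not regular})\le3n^{-1/\epsilon_n}.
\end{equation}

\begin{lem}\label{l:tail}
The following statements hold uniformly over the configurations in $A_n$, for each fixed $x$.
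\begin{enumerate}
\item[(i)] $\Lambda(z,y-u)\le e^{2u}\Lambda(z,y)$ for all $z$, $y$ and $u\ge0$.
\item[(ii)] $\Lambda(z,y)=e^{-y+o(L)}$ and $\Lambda(z,y+x)/\Lambda(z,y)\to e^{-x}$, uniformly in regular $z$ and $y\in[L/2,2L]$.
\item[(iii)] $\beta_n/L\to1$ and $q\bar\Lambda(\beta_n+x)\to e^{-x}$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to an additive constant, $S(z)$ is a sum of independent variables $\gamma_k|g_k+w_k|^2$ with $w_k\in\mathbb C$. The density of $|g_k+w|^2$ is $e^{-y-|w|^2}I_0(2|w|\sqrt y)$ for $y>0$, where $I_0$ is the modified Bessel function. It is log-concave, because $I_0(2\sqrt y)=\prod_k(1+4y/j_k^2)$, with $j_k$ the positive zeros of the Bessel function $J_0$. Convolutions and survival functions of log-concave densities are log-concave \cite{P}. Therefore $\log\Lambda(z,\cdot)$ is concave.

By Chebyshev's inequality, $\sum_{2\le k\le d}\gamma_k(|g_k|^2-1)\ge-C$ with probability at least $1/2$. Using also the symmetry of $G$, we get for $y\ge0$
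\begin{equation}\label{lower}
\Lambda(z,y)\ge\tfrac12P\bigl(\|G\|^2-\tr\Gamma>y+\ell(z)\mid\mathcal A\bigr)\ge c\exp\bigl(-(y+\ell(z))/\gamma_1\bigr).
\end{equation}
Letting $y\to\infty$ shows that no slope of the concave function $\log\Lambda(z,\cdot)$ is below $-1/\gamma_1$. This proves (i).

For $\alpha<1$ we have $E\exp(\alpha|g_1|^2+2\re(g_1\bar w))=(1-\alpha)^{-1}\exp(|w|^2/(1-\alpha))$. Since $\sum\gamma_k^2\le C$, Markov's inequality gives, for fixed $\theta\in(0,1)$ and large $n$,
\[
\Lambda(z,y)\le C_\theta\exp(-\theta y+C_\theta\ell(z)).
\]
Together with \eqref{lower}, this shows that $L^{-1}\log\Lambda(z,uL)\to-u$ uniformly in regular $z$ and $u\in[1/4,3]$. These functions of $u$ are concave, so their slopes tend to $-1$ uniformly on $[1/3,5/2]$. This proves (ii). By \eqref{reg}, the non-regular $z$ contribute $o(n^{-3})$ to $\bar\Lambda$. Hence (ii) holds for $\bar\Lambda$ as well, and (iii) follows.
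\end{proof}

Let $z^j=(\zeta_{T_ij})_{i\le N}$ and $D_j=D(z^j)$. Let $\mathcal B$ be the $\sigma$-field generated by $\mathcal A$, the $T_i$ and the $z^j$. Given $\mathcal A$, the times $T_i$ are a uniform sample without replacement from $\{1,\dots,n\}$. Replacing them by iid uniform times changes their law by at most $N^2/n$ in total variation. After this replacement, each $z^j$ has independent centered coordinates in the Fourier design. In the random design this is true without replacement.

\begin{lem}\label{l:sum}
In both designs and for each $x$,
\[
\sum_{j\le J}\Lambda(z^j,\beta_n+x)\convP(J/q)e^{-x},\qquad\max_{j\le J}\Lambda(z^j,\beta_n+x)\convP0.
\]
\end{lem}

\begin{proof}
Fix a configuration in $A_n$, and take the $T_i$ iid in the Fourier design. By \eqref{reg}, all $z^j$ are regular with probability tending to one. Lemma~\ref{l:tail} then gives the second claim. Put
\[
F(z)=\min\{q\Lambda(z,\beta_n+x),\,n^{1/100}\},\qquad\bar F=\int F(z)\,dz.
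\]
The truncation has no effect at regular $z$, and $\bar F\to e^{-x}$. It remains to prove
\begin{equation}\label{second}
J^{-2}\sum_{j,j'\le J}E(F(z^j)-\bar F)(F(z^{j'})-\bar F)\to0.
\end{equation}
In the random design this follows from independence, so we consider the Fourier design.

Suppose that $\max_i|z_i-z_i'|\le n^{-1/10}$. Then $S(z)-S(z')$ is normal, and its absolute mean and standard deviation are at most $CNn^{-1/10}$. So it exceeds $n^{-1/11}$ in absolute value with probability at most $n^{-3}$. Lemma~\ref{l:tail}(i) gives $F(z')\le\exp(2n^{-1/11})F(z)+n^{-2}$. By symmetry,
\begin{equation}\label{cont}
|F(z)-F(z')|\le n^{-1/20}.
\end{equation}

Call $(j,j')$ \emph{good} if $hj+h'j'\not\equiv0\pmod n$ for all integer pairs $(h,h')\ne(0,0)$ with $|h|,|h'|\le n^{1/4}$. Each such congruence has $n\gcd(h,h',n)\le n^{5/4}$ solutions modulo $n$. Thus at most $Cn^{7/4}$ pairs are not good, and they contribute $o(1)$ to \eqref{second}.

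For a good pair, let $\kappa_i,\kappa_i'$ be independent angles in $[-\pi,\pi]$ with the Fej\'er density of degree $\lfloor n^{1/4}\rfloor$. All non-trivial Fourier coefficients of the law of
\[
\bigl(e^{-\ii T_i\omega_j+\ii\kappa_i},\ e^{-\ii T_i\omega_{j'}+\ii\kappa_i'}\bigr)
\]
vanish, so this pair is uniform on $\T^2$. Also $P(|\kappa_i|>n^{-1/10})\le Cn^{-3/20}$. We have thus coupled $z^j$ and $z^{j'}$ with two independent uniform points of $\T^N$. By \eqref{cont}, the corresponding expectation in \eqref{second} is at most $2n^{1/100-1/20}+CNn^{2/100-3/20}=o(1)$ in absolute value.
\end{proof}

For small $t$ put $U_t=\Pi_n(X_t-\mu)$ and $W_t=X_t-\mu-U_t$. Given $\mathcal B$ and all phases, these pairs are iid and centered. The elements $U_t$ and $W_t$ are uncorrelated, with covariance operators $\Gamma$ and $\Gamma'$. By \eqref{split},
\begin{equation}\label{bounded}
\|U_t\|\le3L\tau,\qquad\sn{W_t}\le5L\tau.
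\end{equation}
With sums over small times only, define $\mathcal U_j=n^{-1/2}\sum_tU_t\zeta_{tj}$ and
\begin{equation}\label{rho}
\rho_j=\frac2{\sqrt n}\sum_t\re\ip{W_t\zeta_{tj}}{D_j}+\frac1n\sum_{s\ne t}\ip{W_s}{W_t}\re(\zeta_{sj}\bar\zeta_{tj}).
\end{equation}
We do not need $\max_j|\rho_j|$ to be small. The following bound suffices.

\begin{lem}\label{l:rem}
There are events $\Omega_n$ with $P(\Omega_n)\to1$ and numbers $\eta_n\to0$ such that
\[
E\bigl[I_{\Omega_n}(e^{2|\rho_j|}-1)\bigm|\mathcal B\bigr]\le\eta_n\quad\text{for all }j\le J.
\]
\end{lem}

\begin{proof}
Attach independent copies $W_t$ to the large times. Then $W_1,\dots,W_n$ are iid and independent of $\mathcal B$ and of the phases. Put $\Theta=\Gamma'+n^{-1}\sum_{t=1}^nW_t\otimes W_t$ and
\[
V_j=\ip{\Theta D_j}{D_j}=\sum_i\ip{\Theta\xi_i}{\xi_i}+\sum_{i\ne l}\ip{\Theta\xi_i}{\xi_l}\re(z_i^j\bar z_l^j).
\]
The first sum has expectation $2\tr(\Gamma'\Delta)\to0$. For the second, \eqref{split} and \eqref{bounded} give
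\[
E\sum_{i\ne l}\ip{\Theta\xi_i}{\xi_l}^2\le E\hs{\Sigma^{1/2}\Theta\Sigma^{1/2}}^2\le4\|\Gamma'\|^2\hs{\Sigma}^2+n^{-1}E\sn{W_1}^4\le CL^{-4}.
\]
Condition on $\Theta$ and $\mathcal A$, and pass to iid times in the Fourier design. By \eqref{phases} and a union bound, the second sum is $O_P(L\cdot L^{-2})$ uniformly in $j$. Hence $\max_jV_j\convP0$. Moreover,
\[
V_0=n^{-2}\sum_{s\ne t}\bigl(\ip{W_s}{W_t}^2+\ip{\Gamma'W_s}{W_s}+\ip{\Gamma'W_t}{W_t}+\hs{\Gamma'}^2\bigr)
\]
has expectation at most $4\hs{\Gamma'}^2\to0$. Choose positive $v_n\to0$ such that $\Omega_n=\{\max_{0\le j\le J}V_j\le v_n\}$ has probability tending to one.

Now condition on $\mathcal B$ and all phases. Apply Lemma~\ref{l:ineq}(a) to the first sum in \eqref{rho} and Lemma~\ref{l:ineq}(b) to the second. The quantities $V$ of that lemma are at most $4V_j$ and $V_0$, respectively. By the Cauchy-Schwarz inequality,
\[
E\bigl[I_{\Omega_n}\exp(c|\rho_j|/\sqrt{v_n})\bigm|\mathcal B\bigr]\le C.
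\]
Since $e^{\delta u}-1\le\delta e^u$ for $u\ge0$ and $\delta\in[0,1]$, the claim holds with $\eta_n=C\sqrt{v_n}$.
\end{proof}

Let $G_1,\dots,G_J$ be iid copies of $G$, independent of all other variables, and put
\[
S_j=\|G_j\|^2-\tr\Gamma+2\re\ip{G_j}{D_j}+K(z^j).
\]

\begin{lem}\label{l:lind}
Let $\varphi:\mathbb R\to\mathbb R$ be bounded, with three bounded continuous derivatives. In both designs,
\[
E\Bigl[\varphi\Bigl(\max_jQ_j-\beta_n\Bigr)-\varphi\Bigl(\max_j(S_j+\rho_j)-\beta_n\Bigr)\Bigm|\mathcal B\Bigr]\convP0.
\]
\end{lem}

\begin{proof}
\emph{Step 1: decomposition.} Subtracting $\mu$ from the observations at small times changes $n^{-1/2}\sum_tX_t\zeta_{tj}$ by $\mu$ times a scalar, which is $O_P(\sqrt L)$ uniformly in $j$. By Lemma~\ref{l:ineq}(c), $\max_j|n^{-1/2}\sum_t\ip{X_t}{\mu}\zeta_{tj}|=O_P(\sqrt{Lp})$. The change in $\hat\sigma_n^2$ is $O_P(\sqrt p)$. So the $Q_j$ change by $o_P(1)$, uniformly in $j$. Next, $n^{-1}\sum_t\|U_t\|^2-\tr\Gamma\convP0$ by \eqref{split}, \eqref{bounded} and Chebyshev's inequality. Expanding the squared norm, we obtain uniformly in $j$
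\begin{equation}\label{dec}
Q_j=\|\mathcal U_j+\Pi_nD_j\|^2+\alpha_j+\rho_j+o_P(1),\qquad S_j=\|G_j+\Pi_nD_j\|^2+\alpha_j,
\end{equation}
where $\alpha_j=K(z^j)-\|\Pi_nD_j\|^2-\tr\Gamma$ is $\mathcal B$-measurable.

For every deterministic bounded operator $B$ of finite rank, Lemma~\ref{l:ineq}(c) gives
\begin{equation}\label{maxD}
E\max_j\|BD_j\|^2\le CL\,E\|BX_1\|^2.
\end{equation}
Indeed, the summands of $D_j=n^{-1/2}\sum_{t=1}^nX_tI_{\{\sn{X_t}>\tau\}}\zeta_{tj}$ are centered in the random design. In the Fourier design they can be centered without changing the sum, since $\sum_{t=1}^n\zeta_{tj}=0$. By \eqref{split}, \eqref{maxD} and Lemma~\ref{l:ineq}(c), the maxima of $\|\Pi_nD_j\|$ and $\|\mathcal U_j\|$ are $O_P(L^{3/2})$. The same holds for $\|G_j\|$, because any centered Gaussian vector $Z\ne0$ satisfies
\begin{equation}\label{gauss}
E\exp\bigl(\|Z\|^2/(4E\|Z\|^2)\bigr)\le2.
\end{equation}

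\emph{Step 2: smoothing.} Let $\chi_0$ be smooth, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. The function $\chi(u)=L^4\chi_0(\|u\|^2/L^4)$ equals $\|u\|^2$ for $\|u\|\le L^2$, and its first three derivatives have norm at most $CL^2$. Regard $(\Pi_nH)^J\oplus\mathbb R^J$ as a real space with norm $\max_j\max(\|u_j\|,|w_j|)$, and define on it
\[
f(u,w)=\varphi\Bigl(L^{-2}\log\sum_{j\le J}\exp\bigl\{L^2(\chi(u_j+\Pi_nD_j)+\alpha_j+w_j)\bigr\}-\beta_n\Bigr).
\]
The function $L^{-2}\log\sum_je^{L^2x_j}$ is within $L^{-2}\log J$ of $\max_jx_j$. For $k\le3$, its $k$th derivative has norm at most $CL^{2(k-1)}$ with respect to the maximum norm. The chain rule gives
\[
\|f'\|\le CL^2,\qquad\|f'''\|\le CL^{10}.
\]
By Step~1, it suffices to compare the conditional expectations of $f((\mathcal U_j),(\rho_j))$ and $f((G_j),(\rho_j))$ given $\mathcal B$.

\emph{Step 3: replacement.} For small $t$ let $\mathbf u_t=n^{-1/2}(U_t\zeta_{tj})_j$. For all $t\le n$ we define independent Gaussian vectors $\mathbf g_t$, independent of the data and the phases. In the Fourier design, $\mathbf g_t=n^{-1/2}(Y_t\zeta_{tj})_j$, where $Y_t$ is real centered Gaussian with covariance $\Gamma$. In the random design, $\sqrt n\,\mathbf g_t$ consists of $J$ iid copies of $G$. In both cases $\mathbf g_t$ has the same real covariance as $\mathbf u_t$ for small $t$, and we may take $(G_j)_j=\sum_{t=1}^n\mathbf g_t$. In the Fourier design this uses the orthogonality of sines and cosines. By \eqref{split}, \eqref{bounded} and \eqref{gauss},
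\[
\|\mathbf u_t\|\le3L^{-14},\qquad E[\|\mathbf u_t\|^2\mid\mathcal B]\le CL^2/n,\qquad E\|\mathbf g_t\|^k\le C(L^3/n)^{k/2}\quad(k\le3).
\]
The terms of $(\rho_j)_j$ that involve $W_t$ form the vector $\mathbf w_t$ with coordinates
\[
\frac2{\sqrt n}\re\Bigl\langle W_t\zeta_{tj},\ D_j+n^{-1/2}\sum_{s\ne t,\ s\text{ small}}W_s\zeta_{sj}\Bigr\rangle.
\]
Given $\mathcal B$, the $W_t$ are iid with a fixed law. Apply \eqref{maxD} with $B=\ip{\cdot}{w}$, apply Lemma~\ref{l:ineq}(c) to $\sum_s\ip{W_s}{w}\zeta_{sj}$, and integrate $w$ with respect to this law. This gives
\[
E\sum_{t\text{ small}}\|\mathbf w_t\|^2\le CL\bigl(\tr(\Sigma\Gamma')+\hs{\Gamma'}^2\bigr)\le CL.
\]

We replace $\mathbf u_t$ by $\mathbf g_t$ for one small time after another, keeping all $W_t$ and all phases. At step $t$ the argument of $f$ changes from $\mathbf x+\mathbf w_t+\mathbf u_t$ to $\mathbf x+\mathbf w_t+\mathbf g_t$, where $\mathbf x$ depends only on $\mathcal B$ and on the other times. Taylor's formula, first in $\mathbf u$ and then in $\mathbf w$, gives
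\begin{align*}
f(\mathbf x+\mathbf w+\mathbf u)-f(\mathbf x+\mathbf w)={}&f'(\mathbf x)\mathbf u+f''(\mathbf x)(\mathbf u,\mathbf w)+\tfrac12f''(\mathbf x)(\mathbf u,\mathbf u)\\
&+O\bigl(L^{10}\|\mathbf u\|(\|\mathbf u\|^2+\|\mathbf w\|^2)\bigr).
\end{align*}
Given $\mathcal B$ and the variables of the other times, $\mathbf u_t$ and $\mathbf g_t$ are centered, have the same covariance, and are both uncorrelated with $\mathbf w_t$. So the three explicit terms have the same expectation for $\mathbf u=\mathbf u_t$ and for $\mathbf u=\mathbf g_t$. The sum of the absolute remainders has expectation at most
\[
CL^{10}\bigl(L^{-14}(L^2+L)+n^{-1/2}L^{9/2}\bigr)\to0.
\]
Finally, adding the $\mathbf g_t$ of the large times changes $f$ by at most $CL^2np(L^3/n)^{1/2}\to0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cond}]
Put $y=\beta_n+x$. Given $\mathcal B$ and the $\rho_j$, the probability that $\max_j(S_j+\rho_j)\le y$ is $\prod_j(1-\Lambda(z^j,y-\rho_j))$. On $A_n$, Lemma~\ref{l:tail}(i) shows that this differs from $\prod_j(1-\Lambda(z^j,y))$ by at most
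\[
\sum_j\Lambda(z^j,y)(e^{2|\rho_j|}-1).
\]
The weights $\Lambda(z^j,y)$ are $\mathcal B$-measurable. So this sum tends to zero in probability, by Lemmas~\ref{l:sum} and~\ref{l:rem} and the conditional Markov inequality. Lemma~\ref{l:sum} also gives $\prod_j(1-\Lambda(z^j,y))\convP\exp(-(J/q)e^{-x})$.

The limit is a continuous distribution function. Approximating indicators of half-lines by smooth functions, we can therefore use Lemma~\ref{l:lind} to pass to $\max_jQ_j$. We then take conditional expectations given $\mathcal A$. Uniformity in $x$ follows from monotonicity.
\end{proof}

\subsection{The centering sequence}\label{ss:cent}
Put $\psi(y)=E[\|\Pi X_1\|^2I_{\{\sn{X_1}>y\}}]$. If $\psi_0(y)$ denotes the left side of \eqref{tail}, then
\[
\psi_0(y)\le\psi(y)\le\psi_0(\sqrt y)+yP(\sn{X_1}>y)\le\psi_0(\sqrt y)+C/y.
\]
Thus \eqref{tail} is equivalent to $\psi(y)\log y\to0$. We shall estimate $\beta_n$ along sequences of sample sizes for which
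\begin{equation}\label{window}
L\bigl(\psi(\tau)-\psi(\sqrt n)\bigr)\to0.
\end{equation}
Under \eqref{tail} the full sequence has this property. The next lemma provides a suitable subsequence in the opposite case.

\begin{lem}\label{l:window}
If \eqref{tail} fails, there is a subsequence along which \eqref{window} holds and $\liminf L\psi(\tau)>0$.
\end{lem}

\begin{proof}
The function $h(u)=\psi(e^{u/2})$ is bounded and non-increasing, and $\limsup_{u\to\infty}uh(u)>c_0$ for some $c_0>0$. Write $u'=u-31\log u$. For large $u$ and $n=\lfloor e^u\rfloor$ we have $e^{u'/2}\le\tau\le\sqrt n\le e^{u/2}$. So it suffices to find, for each $\epsilon>0$, arbitrarily large $u$ with
\[
uh(u)\ge c_0\quad\text{and}\quad u(h(u')-h(u))\le\epsilon.
\]
Suppose that there is no such $u\ge u_*$. Enlarge $u_*$ so that $(c_0+\epsilon)u'\ge c_0u$ and $u'\ge u/2\ge2$ for $u\ge u_*$. Start from any $u_0\ge u_*$ with $u_0h(u_0)\ge c_0$, and put $u_{i+1}=u_i'$ as long as $u_i\ge u_*$. By induction,
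\[
h(u_{i+1})\ge h(u_i)+\epsilon/u_i\quad\text{and}\quad u_{i+1}h(u_{i+1})\ge c_0.
\]
Since $u_i-u_{i+1}=31\log u_i$, it follows that
\[
\sup h\ge\epsilon\sum_{i:\,u_i\ge u_*}\frac1{u_i}\ge c\,\epsilon\int_{u_*}^{u_0}\frac{du}{u\log u}.
\]
The right side is unbounded as $u_0\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cent}]
We work along the full sequence if \eqref{tail} holds, and along the subsequence of Lemma~\ref{l:window} otherwise.

\emph{Step 1: the leading eigenvalues.} For $k\le m$ put $\delta_k=1-\gamma_k+1/L$, so that $1/(2L)\le\delta_k\to0$. By \eqref{cov},
\begin{equation}\label{gap}
(1-\lambda_{m+1})\|e_k-\Pi e_k\|^2+\ip{\Delta e_k}{e_k}\le1-\gamma_k+Cp\le\delta_k.
\end{equation}
In particular, $\Pi e_1,\dots,\Pi e_m$ are asymptotically orthonormal, so $\sum_{k\le m}\Pi e_k\otimes\Pi e_k\ge\Pi/2$. Since $\|\Delta\|\to0$, \eqref{gap} also gives
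\[
\ip{\Delta\Pi e_k}{\Pi e_k}\le2\ip{\Delta e_k}{e_k}+2\|\Delta\|\,\|e_k-\Pi e_k\|^2\le2(1-\gamma_k+Cp).
\]
Summing over $k$ and using $\tr(\Pi\Delta\Pi)=\psi(\tau)$, we obtain the first inequality in
\begin{equation}\label{deficit}
\psi(\tau)/4-Cp\le\sum_{k\le m}(1-\gamma_k)\le\psi(\tau)+Cp.
\end{equation}
The second follows from $\sum_{k\le m}\gamma_k\ge\tr(\Pi\Sigma_n\Pi)$ and \eqref{cov}.

\emph{Step 2: the large observations.} With probability tending to one, $\sn{X_t}\le\sqrt n$ for all $t\le n$. By \eqref{window} and \eqref{gap}, for $k\le m$,
\[
E\bigl[\ip{X_1}{e_k}^2I_{\{\tau<\sn{X_1}\le\sqrt n\}}\bigr]\le2\bigl(\psi(\tau)-\psi(\sqrt n)\bigr)+2\|\Delta\|\,\|e_k-\Pi e_k\|^2=o(\delta_k).
\]
Hence there are positive numbers $\eta=\eta(n)\to0$ such that, with probability tending to one, $A_n$ occurs and
\[
\sum_{k\le m}\delta_k^{-1}\sum_i\ip{\xi_i}{e_k}^2\le\eta^2.
\]
Fix an arbitrary sequence of such configurations. Let $z$ be uniform on $\T^N$ and independent of $G$, and put
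\[
\Xi=\sum_{k\le m}\frac{\gamma_k|\ip{D(z)}{e_k}|^2}{\eta\delta_k}.
\]
The inequality $2ab\le\eta\delta_ka^2+b^2/(\eta\delta_k)$ shows that $S^-\le S(z)\le S^+$, where
\begin{align*}
S^\pm&=\sum_{k\le m}(\gamma_k\pm\eta\delta_k)|g_k|^2+R^\pm,\\
R^\pm&=\sum_{m<k\le d}\gamma_k(|g_k|^2-1)-\sum_{k\le m}\gamma_k+2\re\sum_{m<k\le d}\sqrt{\gamma_k}\,g_k\ip{e_k}{D(z)}+K(z)\pm\Xi.
\end{align*}
The variables $R^\pm$ are independent of $g_1,\dots,g_m$. By \eqref{phases}, $E\exp(\Xi/(16\eta))\le2$. Given $z$, the third term of $R^\pm$ is centered normal with variance at most $2\ell(z)$. In view of \eqref{reg}, the last three terms therefore tend to zero in probability and have bounded exponential moments of every fixed order. The first term converges in $L^2$ and has bounded exponential moments of every positive order below $1/\lambda_{m+1}$. By H\"older's inequality, for some $\theta>1$,
\begin{equation}\label{R}
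R^\pm\convd R:=\sum_{k>m}\lambda_k(|g_k|^2-1)-m,\qquad\limsup Ee^{\theta R^\pm}<\infty.
\end{equation}
Note that $b_q^\circ=c_q+\log Ee^R$.

\emph{Step 3: an exact tail estimate.} Let $\gamma_k'=1-(t_k+o(1))/L$ for $k\le m$, with fixed $t_k\ge0$. We can write $\sum_{k\le m}\gamma_k'|g_k|^2=Z\sum_{k\le m}\gamma_k'\vartheta_k$, where $Z$ has the $\operatorname{Gamma}(m,1)$ law and $\vartheta$ is uniform on the probability simplex and independent of $Z$. Since $P(Z>y)\sim y^{m-1}e^{-y}/(m-1)!$,
\[
h_n(x):=qP\Bigl(\sum_{k\le m}\gamma_k'|g_k|^2>b_q^\circ+x\Bigr)\to\frac{e^{-x}}{Ee^R}\,E\exp\Bigl(-\sum_{k\le m}t_k\vartheta_k\Bigr)
\]
locally uniformly in $x$. As $|g_1|^2$ is exponential, $h_n(-u)\le h_n(0)\exp(\max(u,0)/\gamma_1')$. By \eqref{R}, the variables $h_n(-R^\pm)$ are uniformly integrable. Therefore
\begin{equation}\label{exact}
qP\Bigl(\sum_{k\le m}\gamma_k'|g_k|^2+R^\pm>b_q^\circ\Bigr)=Eh_n(-R^\pm)\to E\exp\Bigl(-\sum_{k\le m}t_k\vartheta_k\Bigr).
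\end{equation}

\emph{Step 4: conclusion.} If \eqref{tail} holds, then \eqref{deficit} and $\gamma_k\le1+2p$ give $\gamma_k\pm\eta\delta_k=1+o(1/L)$ for $k\le m$. By \eqref{exact}, $q\bar\Lambda(b_q^\circ)\to1$. Lemma~\ref{l:tail}(iii) and the monotonicity of $\bar\Lambda$ yield $\beta_n-b_q^\circ\to0$.

Suppose that \eqref{tail} fails. The coefficients of $S^+$ satisfy
\[
\gamma_k+\eta\delta_k=1-(1-\eta)(1-\gamma_k)+\eta/L\le1+o(1/L).
\]
By \eqref{deficit} and Lemma~\ref{l:window}, the one with $k=m$ is at most $1-t/L$ for some fixed $t>0$. Replacing the coefficients by these upper bounds, we get from \eqref{exact} that $\limsup q\bar\Lambda(b_q^\circ)\le Ee^{-t\vartheta_m}<1$. Lemma~\ref{l:tail}(iii) now gives $\limsup(\beta_n-b_q^\circ)\le\log Ee^{-t\vartheta_m}<0$. Since the sequence of configurations was arbitrary, both assertions follow.
\end{proof}

\subsection{Sharpness of the Hilbert-Schmidt condition}
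We use the following consequence of Proposition~2.1 and Lemma~A.1 (Nazarov's inequality) of \cite{CCK}. Let $\sigma_1,\dots,\sigma_k$ be iid random signs, where $k\ge4$, and let $q\ge3$. If $|\alpha_{lj}|\le1$ and $k^{-1}\sum_l\alpha_{lj}^2\ge1/4$ for all $j\le q$, then
\begin{equation}\label{anti}
\sup_yP\Bigl(\Bigl|\max_{j\le q}\sum_{l\le k}\sigma_l\alpha_{lj}-y\Bigr|\le u\Bigr)\le C\Bigl(\frac{\log^7(qk)}k\Bigr)^{1/6}+Cu\sqrt{\frac{\log q}k}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Choose increasing integers $n_i$ with $n_{i-1}=o(L_i)$ and $\sum_iL_i^4n_i^{-1/2}\le1$, where $L_i=\log n_i$. Take an orthonormal family $\{v_{ih}:i\ge1,\ h\le n_i\}$, and call the vectors with first index $i$ the $i$th block. Let $X_1=\pm\sqrt{n_i}\,v_{ih}$ with probability $p_i/2$ for each sign, where $p_i=L_i^4n_i^{-3/2}$, and let $X_1=0$ otherwise. Block $i$ gives the eigenvalue $L_i^4n_i^{-1/2}$ with multiplicity $n_i$. Hence $\sum\lambda_k^r<\infty$ for all $r>2$.

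Let $n=n_i$. The quantity $Q_j=\|\mathcal X_n(\omega_j)\|^2-\hat\sigma_n^2$ is a sum of contributions of the blocks. With probability tending to one, later blocks do not occur in the sample, and earlier blocks together contribute at most $L^2$ in absolute value for all $j$. The latter follows from Lemma~\ref{l:ineq}(c) and $n_{i-1}=o(L)$.

In block $i$, the expected number of triples of times that share a vector $v_{ih}$ is at most $n^4p_i^3\to0$. The number $k$ of such pairs has mean asymptotic to $L^8/2$ and variance $O(L^8)$. So, with probability tending to one, the pairs are disjoint and $L^8/3\le k\le L^8$. Block $i$ then contributes
\[
2\sum_{l\le k}\sigma_l\cos(d_l\omega_j),
\]
where $d_l$ is the time lag in the $l$th pair and $\sigma_l$ is the product of its two signs. Given $k$, the randomly ordered times of the pairs are within $4k^2/n$ of iid uniform times in total variation. Hoeffding's inequality thus shows that $\min_jk^{-1}\sum_l\cos^2(d_l\omega_j)\ge1/4$ with probability tending to one.

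Condition on the observations up to their signs. This fixes $\hat b_n$, $\hat\sigma_n^2$, $k$ and the $d_l$, while the $\sigma_l$ are iid signs. By \eqref{anti} with $u=L^2$, we get $P(|M_n-\hat b_n|\le L^2)\to0$.
\end{proof}

\subsection{Linear processes and the test statistic}
\begin{proof}[Proof of Theorem~\ref{th:lin}]
We follow the approach of \cite{W,CCH}. If $\mathcal E_n$ is the Fourier transform of $\varepsilon_1,\dots,\varepsilon_n$, then
\[
\mathcal X_n(\omega)-A(\omega)\mathcal E_n(\omega)=n^{-1/2}\sum_ke^{-\ii k\omega}a_k\Bigl(\sum_{s=1-k}^{n-k}\varepsilon_se^{-\ii s\omega}-\sum_{s=1}^n\varepsilon_se^{-\ii s\omega}\Bigr).
\]
After cancellation the bracket has $2\min(|k|,n)$ independent terms. By Lemma~\ref{l:ineq}(c), splitting the series at $|k|=\sqrt n$,
\[
E\max_j\|\mathcal X_n(\omega_j)-A(\omega_j)\mathcal E_n(\omega_j)\|\le C\sqrt L\Bigl(n^{-1/4}+\sum_{|k|>\sqrt n}\|a_k\|\Bigr)=o(L^{-1/2}).
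\]
The same lemma gives $\max_j\|\mathcal E_n(\omega_j)\|=O_P(\sqrt L)$. So the maximum in the theorem equals $\max_j\|\mathcal E_n(\omega_j)\|^2+o_P(1)$, and Theorem~\ref{th:iff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Put $X_t=Y_t-EY_1$, so that $\mathcal Y_n(\omega_j)=\mathcal X_n(\omega_j)$. In the random design, replacing $X_t$ by $X_t-\bar X_n$ changes $\max_j\|n^{-1/2}\sum_tX_t\zeta_{tj}\|^2$ by $O_P(L/\sqrt n)$, by Lemma~\ref{l:ineq}(c). The proof of Theorem~\ref{th:random} therefore applies to $\tilde b_n$ as well. Finally, $\hat\lambda_1\convP\lambda_1$ by the law of large numbers for $X_t\otimes X_t$ in the space of Hilbert-Schmidt operators.
\end{proof}

\appendix
\section{Inequalities under second moments}
The next lemma combines known devices, and we include its proof for completeness. Part (a) uses a self-normalized bound of the kind found in \cite{D} and the method of mixtures \cite{PKL}. Part (b) adds decoupling by a random partition (see \cite{PG} for decoupling in general). Part (c) is a form of Nemirovski's inequality \cite{DGVW}.

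\begin{lem}\label{l:ineq}
Let $v>0$. All Hilbert spaces below are separable and regarded as real.
\begin{enumerate}
\item[(a)] Let $Z_1,\dots,Z_n$ be independent, centered, square integrable elements of a Hilbert space, and put $V=\sum_t(\|Z_t\|^2+E\|Z_t\|^2)$. Then
\[
E\Bigl[I_{\{V\le v\}}\exp\Bigl(\frac{\|\sum_tZ_t\|^2}{4v}\Bigr)\Bigr]\le2.
\]
\item[(b)] Let $Z_1,\dots,Z_n$ be independent elements of a Hilbert space, and let $E_s$ denote integration over $Z_s$. For $s\ne t$ let $h_{st}=h_{st}(Z_s,Z_t)$ be real and square integrable, with $E_sh_{st}=E_th_{st}=0$. Put $V=\sum_{s\ne t}(h_{st}^2+E_sh_{st}^2+E_th_{st}^2+Eh_{st}^2)$. Then
\[
E\Bigl[I_{\{V\le v\}}\exp\Bigl(\frac{|\sum_{s\ne t}h_{st}|}{12\sqrt v}\Bigr)\Bigr]\le3.
\]
\item[(c)] If the Hilbert space valued arrays $(Z_{tj})_{j\le J}$, $t\le n$, are independent and centered, then
\[
E\max_j\Bigl\|\sum_tZ_{tj}\Bigr\|^2\le32\log(2J)\sum_tE\max_j\|Z_{tj}\|^2.
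\]
\end{enumerate}
\end{lem}

In particular, let the $z_i\in\T$ be independent and centered. For deterministic vectors $x_i$ and real numbers $\alpha_{il}$, with the convention $0/0=0$,
\begin{equation}\label{phases}
E\exp\Bigl(\frac{\|\sum_ix_iz_i\|^2}{8\sum_i\|x_i\|^2}\Bigr)\le2,\qquad
E\exp\Bigl(\frac{|\sum_{i\ne l}\alpha_{il}\re(z_i\bar z_l)|}{24(\sum_{i\ne l}\alpha_{il}^2)^{1/2}}\Bigr)\le3.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:ineq}]
For real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. Hence independent, centered, square integrable real variables $Y_t$ satisfy
\begin{equation}\label{self}
E\exp\Bigl(\sum_tY_t-\frac12\sum_t(Y_t^2+EY_t^2)\Bigr)\le1.
\end{equation}

(a) By projection and Fatou's lemma we may assume that the dimension is finite. Let $Z=\sum_tZ_t$ and $B=\sum_t(Z_t\otimes Z_t+E[Z_t\otimes Z_t])$, so that $\tr B=V$. Apply \eqref{self} to $Y_t=\ip{g}{Z_t}$, and integrate $g$ with respect to $N(0,I/v)$. This gives
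\[
E\Bigl[\det(I+B/v)^{-1/2}\exp\bigl(\tfrac12\ip{(vI+B)^{-1}Z}{Z}\bigr)\Bigr]\le1.
\]
On $\{V\le v\}$ the determinant is at most $e$, and $(vI+B)^{-1}\ge I/(2v)$. Since $\sqrt e<2$, the claim follows.

(b) For $\mathcal I\subset\{1,\dots,n\}$ and $s\in\mathcal I$, put $Y_s=\sum_{t\notin\mathcal I}h_{st}$. Let
\[
Q_{\mathcal I}=\sum_{s\in\mathcal I}Y_s,\qquad B_{\mathcal I}=\sum_{s\in\mathcal I}(Y_s^2+E_sY_s^2).
\]
Applying \eqref{self} given $(Z_t)_{t\notin\mathcal I}$, we get $E\exp(\theta Q_{\mathcal I}-\theta^2B_{\mathcal I}/2)\le1$ for real $\theta$. Further, $B_{\mathcal I}=\|\sum_{t\notin\mathcal I}\Psi_t\|^2$, where
\[
\Psi_t=\bigl(h_{st}(Z_s,Z_t),\,h_{st}(\cdot,Z_t)\bigr)_{s\in\mathcal I}\in\bigoplus_{s\in\mathcal I}\bigl(\mathbb R\oplus L^2(P_{Z_s})\bigr).
\]
Given $(Z_s)_{s\in\mathcal I}$, the $\Psi_t$ are independent and centered, and $\sum_t(\|\Psi_t\|^2+E_t\|\Psi_t\|^2)\le V$. By (a), $E[I_{\{V\le v\}}e^{B_{\mathcal I}/(4v)}]\le2$. For $\theta=\pm(2v)^{-1/2}$, the Cauchy-Schwarz inequality now yields $E[I_{\{V\le v\}}e^{\theta Q_{\mathcal I}/2}]\le\sqrt2$. The average of $4Q_{\mathcal I}$ over all subsets $\mathcal I$ is $\sum_{s\ne t}h_{st}$. Jensen's inequality completes the proof, since $8\sqrt2<12$ and $2\sqrt2<3$.

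(c) Symmetrization with iid signs costs a factor $4$. Conditionally on the $Z_{tj}$, apply (a) for each $j$ with $v=2\sum_t\max_j\|Z_{tj}\|^2$. By Jensen's inequality, the conditional expectation of the maximum is at most $4v\log(2J)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} A.~B\"ucher and C.~Decker. Simultaneous change-point inference for high-dimensional functional time series. arXiv:2609.05077, 2026.
\bibitem{CCH} C.~Cerovecki, V.~Characiejus and S.~H\"ormann. The maximum of the periodogram of Hilbert space valued time series. arXiv:2007.02188, 2020. Published as: The maximum of the periodogram of a sequence of functional data. \emph{J. Amer. Statist. Assoc.} 118:2712--2720, 2023. Our references to statements are to the preprint.
\bibitem{Ch} S.~Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.
\bibitem{CCK} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45:2309--2352, 2017.
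\bibitem{DM} R.~A.~Davis and T.~Mikosch. The maximum of the periodogram of a non-Gaussian sequence. \emph{Ann. Probab.} 27:522--536, 1999.
\bibitem{DKV} C.~Decker, D.~Kong and S.~Volgushev. Simultaneous hypothesis testing for comparing many functional means. arXiv:2506.11889, 2025.
\bibitem{PG} V.~H.~de la Pe\~na and E.~Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{PKL} V.~H.~de la Pe\~na, M.~J.~Klass and T.~L.~Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} 32:1902--1933, 2004.
\bibitem{D} B.~Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14:752--779, 2009.
\bibitem{DGVW} L.~D\"umbgen, S.~A.~van de Geer, M.~C.~Veraar and J.~A.~Wellner. Nemirovski's inequalities revisited. \emph{Amer. Math. Monthly} 117:138--160, 2010.
\bibitem{F} R.~A.~Fisher. Tests of significance in harmonic analysis. \emph{Proc. Roy. Soc. London Ser. A} 125:54--59, 1929.
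\bibitem{HKN} S.~H\"ormann, P.~Kokoszka and G.~Nisol. Testing for periodicity in functional time series. \emph{Ann. Statist.} 46:2960--2984, 2018.
\bibitem{LL} Z.~Lin and W.~Liu. On maxima of periodograms of stationary processes. \emph{Ann. Statist.} 37:2676--2695, 2009.
\bibitem{P} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.
\bibitem{W} A.~M.~Walker. Some asymptotic results for the periodogram of a stationary time series. \emph{J. Austral. Math. Soc.} 5:107--128, 1965.
\end{thebibliography}

\end{document}
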